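\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sob}{W^{1,p}_0(\Omega)}
\newcommand{\psob}{L^p(0,T;W^{1,p}_0(\Omega))}
\newcommand{\pdual}{L^{p'}(0,T;W^{-1,p'}(\Omega))}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Diffuse measures and absorption by duality]{Diffuse measures and parabolic equations with absorption: a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
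Let $Q=(0,T)\times\Omega$ be a bounded cylinder and let $\mu$ be a finite measure in $Q$ vanishing on sets of zero parabolic $p$-capacity. Petitta, Ponce and Porretta proved that
\[
u_t-\Delta_pu+h(u)=\mu\quad\text{in }Q
\]
has a renormalized solution whenever $h$ satisfies a sign condition, and only one if $h$ is nondecreasing. We give a short proof of this theorem, together with their capacitary estimate and their approximation theorem for diffuse measures. The capacitary estimate is obtained from the Hahn--Banach theorem and one explicit pair of test functions, with no auxiliary equation and no comparison principle. Neither existence nor uniqueness uses quasicontinuous representatives.
\end{abstract}

\maketitle

{\bf Key words}: {\sl parabolic capacity, duality, diffuse measures, absorption, renormalized solutions.}

\section{Introduction and main results}

Fix $p>1$, $T>0$ and a bounded domain $\Omega\subset\RR^N$. We write $Q=(0,T)\times\Omega$, and $\cM(Q)$ stands for the finite Radon measures in $Q$ with the total variation norm $\|\mu\|$. We are concerned with the problem
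\begin{equation}\label{model}
\begin{cases}
u_t-\Delta_pu+h(u)=\mu&\text{in }Q,\\
u=u_0&\text{on }\{0\}\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,
\end{cases}
\end{equation}
where $\mu\in\cM(Q)$, $u_0\in L^1(\Omega)$, and the absorption term $h$ may grow arbitrarily fast. Some measures must then be excluded \cite{BaPi}, and this is done by means of the parabolic capacity of \cite{Pierre,DPP}.

To define it, give $V=\sob\cap L^2(\Omega)$ the norm $\|\nabla v\|_{L^p}+\|v\|_{L^2}$ and set
\[
X=L^p(0,T;V),\qquad W=\{z\in X:z_t\in X'\},\qquad \|z\|_W=\|z\|_X+\|z_t\|_{X'},
\]
where $X'=L^{p'}(0,T;V')$. The capacity of an open set $U\subset Q$ is
\[
\capp(U)=\inf\big\{\|z\|_W: z\in W,\ z\ge\chi_U\text{ a.e.}\big\},
\]
and that of any other set is the infimum of the capacities of its open neighborhoods. A measure in $\cM(Q)$ is \emph{diffuse} if it vanishes on all Borel sets of zero capacity. These measures form the space $\cM_0(Q)$.

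Our purpose is to give simpler proofs of the three main results of Petitta, Ponce and Porretta \cite{PPP}, announced in part in \cite{PPP0}. The first one describes diffuse measures up to a small error.

\begin{theorem}\label{thm-app}
For every $\mu\in\cM_0(Q)$ and $\eps>0$ one can find $w\in\psob\cap L^\infty(Q)$ such that the distribution $\nu=w_t-\Delta_pw$ belongs to $\cM_0(Q)$ and $\|\mu-\nu\|\le\eps$.
\end{theorem}

The second one is the estimate on which the other two depend.

\begin{theorem}\label{thm-cap}
Let $u\in W$ be the weak solution of \eqref{model} with $h=0$, $u_0\in L^2(\Omega)$ and $\mu\in\cM(Q)\cap\pdual$. Its quasicontinuous representative satisfies
\[
\capp(\{|u|>k\})\le C\max\big\{k^{-1/p},k^{-1/p'}\big\}\qquad\forall k\ge1,
\]
where, the cylinder being fixed, $C$ depends only on $p$, $\|\mu\|$ and $\|u_0\|_{L^1(\Omega)}$.
\end{theorem}

The third one solves problem \eqref{model}. Renormalized solutions are recalled in Definition~\ref{def-ren}.

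\begin{theorem}\label{thm-main}
Let $h:\RR\to\RR$ be continuous and such that, for some $L\ge0$,
\begin{equation}\label{sign}
h(s)s\ge0\quad\text{whenever }|s|>L.
\end{equation}
For all $\mu\in\cM_0(Q)$ and $u_0\in L^1(\Omega)$, problem \eqref{model} has a renormalized solution, and every renormalized solution is a distributional solution. If $h$ is nondecreasing, there is exactly one renormalized solution.
\end{theorem}

As in \cite{PPP}, we prove Theorems~\ref{thm-cap} and~\ref{thm-main} with $\dive a(t,x,\nabla u)$ in place of $\Delta_pu$. Here $a:Q\times\RR^N\to\RR^N$ is a Carath\'eodory function, abbreviated to $a(\xi)$, such that for a.e.\ $(t,x)$ and all $\xi\ne\xi'$,
\begin{equation}\label{struct}
a(\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |a(\xi)|\le\beta\big(b+|\xi|^{p-1}\big),\qquad
\big(a(\xi)-a(\xi')\big)\cdot(\xi-\xi')>0,
\end{equation}
with $\alpha,\beta>0$ and $0\le b\in L^{p'}(Q)$. In particular $a(0)=0$.

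\medskip
The difficulty in Theorem~\ref{thm-cap} is that the truncation $T_k(u)=\max\{-k,\min\{k,u\}\}$ is not controlled in $W$, so that a majorant has to be found. In \cite{PPP} it is built, after Pierre \cite{Pierre}, by solving a backward $p$-parabolic problem and comparing its solution with $T_k(u)$. This requires $T_k(u)$ to be a supersolution. Signed data are therefore reached through two further problems, with data $\mu^\pm$, and a double approximation of $\mu$. The related estimates of \cite[Section~4]{Pe} rest on the majorant constructed in \cite[Lemma~2.17]{DPP}, and the later papers \cite{PP,KR} quote the estimate from \cite{PPP}.

We do not construct the majorant. By the Hahn--Banach theorem, it exists once we bound $\int_{\{|u|>k\}}\sigma$ for the nonnegative functions $\sigma=g_t+\ell$ with $\|g\|_X\le1$ and $\|\ell\|_{X'}\le1$. To get this bound we test the equation for $g$ and the equation for $u$ with the two partial derivatives of
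\[
H(u,g)=g-\sqrt k\;\eta(u/k)\sin\big(g/\sqrt k\big),
\]
where $\eta$ is a cut-off function. The time derivatives cancel, and the basic energy estimate controls what is left. The sign of the data and the monotonicity of the operator play no role. The dual description of capacities is classical (see \cite[Chapter~2]{AH}), and the representation of $W'$ is in \cite[Lemma~2.24]{DPP}. What appears to be new is the joint test of the two equations.

A second simplification concerns renormalized solutions. In \cite{PPP}, uniqueness and the a priori estimates come after an enlargement of the class of test functions. This uses the diffuseness of the defect measures, quasicontinuous representatives, and capacitary estimates in a space larger than $W$. Here we convolve the equation in time, after which only the mass of the measure matters (Lemma~\ref{lem-energy}). As a result, Theorems~\ref{thm-app} and~\ref{thm-main} use nothing about the capacity beyond its definition.

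The outline of the existence proof is that of \cite{PPP}: mollify $\mu$, show that the mollified measures put little mass where the solutions are large, and pass to the limit in the equation for the truncations. The compactness of the approximate solutions, which \cite{PPP} takes from \cite{BDGO} and related papers, is proved here directly by arguments going back to \cite{BG1,BG2,B6}. Apart from textbook analysis, we use only the facts (a)--(d) listed at the beginning of Section~\ref{sec-cap}.

\medskip
Section~\ref{sec-cap} contains the proof of Theorem~\ref{thm-cap}. Section~\ref{sec-diff} gives two properties of diffuse measures. Section~\ref{sec-ren} deals with uniqueness and with the distributional formulation. In Section~\ref{sec-abs} we construct the solution and deduce Theorems~\ref{thm-main} and~\ref{thm-app}.

\section{Capacitary estimates by duality: proof of Theorem~\ref{thm-cap}}\label{sec-cap}

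We denote by $\langle\cdot,\cdot\rangle$ the pairing of $X'$ with $X$, and we set $\Theta_k(s)=\int_0^sT_k$, so that $\frac12T_k(s)^2\le\Theta_k(s)\le k|s|$. We fix $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. The following facts are standard.

\begin{itemize}
\item[(a)] The spaces $X$ and $W$ are reflexive, $C^1([0,T];V)$ is dense in $W$, and $W$ embeds continuously in $C([0,T];L^2(\Omega))$; see \cite[Chapter~23]{Z}.
\item[(b)] A bounded $v\in\psob$ is the limit, in that space and a.e., of functions $v_j\in C_c^\infty(Q)$ with $\|v_j\|_\infty\le\|v\|_\infty$ (compose any smooth approximation with a smooth truncation and rescale). The same holds in $\sob$. In particular $|\langle\mu,v\rangle|\le\|\mu\|\,\|v\|_\infty$ for $\mu\in\cM(Q)\cap\pdual$.
\item[(c)] A bounded subset of $\psob$ whose time derivatives are bounded in $X'+L^1(Q)$ is relatively compact in $L^1(Q)$. This is \cite[Corollary~4]{Simon} for the spaces $\sob\subset L^1(\Omega)\subset H^{-s}(\Omega)$ with $s>1+N/2$.
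\item[(d)] Under \eqref{struct}, for $f\in L^\infty(Q)$ and $u_0\in L^2(\Omega)$ there is a unique $u\in W$ with $u_t-\dive a(\nabla u)=f$ in $X'$ and $u(0)=u_0$; see \cite[Chapter~2]{Lions}.
\end{itemize}

If $H\in C^1(\RR^2)$ has a Lipschitz gradient vanishing at the origin, then for all $u,g\in W$,
\begin{equation}\label{chain}
\langle u_t,\partial_1H(u,g)\rangle+\langle g_t,\partial_2H(u,g)\rangle=\Big[\int_\Omega H(u(t),g(t))\Big]_{t=0}^{t=T}.
\end{equation}
This is clear in $C^1([0,T];V)$. It extends to $W$ by (a), because along an approximating sequence the functions $\partial_iH$ are bounded in $X$ and converge in $L^2(Q)$, hence weakly in $X$. We also use \eqref{chain} for functions $H$ of one variable, and on intervals $(0,\tau)$.

\begin{lemma}\label{lem-dual}
Let $E\subset Q$ be measurable and $R>0$. Suppose that $\int_E\sigma\le R$ for every nonnegative $\sigma\in L^\infty(Q)$ of the form
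\begin{equation}\label{sigma}
\sigma=g_t+\ell,\qquad g\in W,\quad g(0)=g(T)=0,\quad \|g\|_X\le1,\quad\|\ell\|_{X'}\le1.
\end{equation}
Then there is $z\in W$ with $z\ge\chi_E$ a.e.\ and $\|z\|_W\le R$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of $y\in L^1(Q)$ such that $y\le z$ for some $z$ with $\|z\|_W\le R$. It is convex, and it is closed because the balls of $W$ are weakly compact. If $\chi_E\notin\mathcal C$, there is $\sigma\in L^\infty(Q)$ with
\[
\int_E\sigma>\sup_{y\in\mathcal C}\int_Q\sigma y .
\]
Since $\mathcal C$ contains all nonpositive functions, $\sigma\ge0$. Normalize $\sigma$ so that $z\mapsto\int_Q\sigma z$ has norm $1$ on $W$. Then $\int_E\sigma>R$.

The map $z\mapsto(z,z_t)$ is an isometry of $W$ into $X\times X'$ with the sum norm. By the Hahn--Banach theorem and reflexivity, there are $\ell\in X'$ and $g\in X$, of norm at most $1$, such that
\[
\int_Q\sigma z=\langle\ell,z\rangle-\langle z_t,g\rangle\qquad\forall z\in W.
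\]
Functions $z$ with compact support in time give $g_t=\sigma-\ell\in X'$, so $g\in W$. The identity now reads $\langle g_t,z\rangle+\langle z_t,g\rangle=0$. By \eqref{chain}, $\int_\Omega g(T)z(T)=\int_\Omega g(0)z(0)$ for all $z\in W$, whence $g(0)=g(T)=0$. Thus $\sigma$ has the form \eqref{sigma}, a contradiction.
\end{proof}

\begin{proposition}\label{prop-cap}
Let $u\in W$ satisfy $u_t-\dive A=\mu$ in $X'$, where $\mu\in\cM(Q)\cap\pdual$ and $A$ is a measurable vector field with
\[
A\cdot\nabla u\ge\alpha|\nabla u|^p,\qquad |A|\le\beta\big(b+|\nabla u|^{p-1}\big).
\]
Let $M\ge\|\mu\|+\|u(0)\|_{L^1(\Omega)}$. Then for every $k\ge1$ there is $z\in W$ with
\[
z\ge\chi_{\{|u|>k\}}\ \text{a.e.}\qquad\text{and}\qquad\|z\|_W\le C\max\big\{k^{-1/p},k^{-1/p'}\big\},
\]
where $C$ depends only on $M$, $p$, $T$, $\alpha$, $\beta$ and $\|b\|_{L^{p'}(Q)}$.
\end{proposition}

\begin{proof}
Testing the equation with $T_k(u)$ on $(0,\tau)$ gives
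\begin{equation}\label{energy}
\int_\Omega\Theta_k(u(\tau))+\alpha\int_0^\tau\!\!\int_\Omega|\nabla T_k(u)|^p\le Mk\qquad\forall k>0,\ \forall\tau\in[0,T].
\end{equation}
For $k\ge1$ it follows that
\begin{equation}\label{energy2}
\|T_k(u)/k\|_X\le C\big(k^{-1/p'}+k^{-1/2}\big),\qquad\|A\chi_{\{|u|<k\}}\|_{L^{p'}(Q)}\le Ck^{1/p'}.
\end{equation}

Let $\sigma\ge0$ be as in \eqref{sigma}. Take $H(r,s)=s-\sqrt k\,\eta(r/k)\sin(s/\sqrt k)$ and put
\[
\phi=\partial_1H(u,g)=-\frac1{\sqrt k}\,\eta'\Big(\frac uk\Big)\sin\frac g{\sqrt k},\qquad
\zeta=\partial_2H(u,g)=1-\eta\Big(\frac uk\Big)\cos\frac g{\sqrt k}.
\]
Since $H(r,0)=0$ and $g(0)=g(T)=0$, formula \eqref{chain} gives $\langle g_t,\zeta\rangle=-\langle u_t,\phi\rangle$. Since $\zeta\ge\chi_{\{|u|>k\}}$, we obtain
\begin{equation}\label{key}
\int_{\{|u|>k\}}\sigma\le\int_Q\sigma\zeta=\langle\ell,\zeta\rangle-\langle u_t,\phi\rangle
=\langle\ell,\zeta\rangle+\int_QA\cdot\nabla\phi-\langle\mu,\phi\rangle .
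\end{equation}
Both $\zeta$ and $\sqrt k\,\phi$ are Lipschitz functions of the pair $(T_k(u)/k,\,g/\sqrt k)$. These two functions vanish at the origin and do not depend on $k$. Hence, by \eqref{energy2},
\[
\|\zeta\|_X+\sqrt k\,\|\phi\|_X\le C\big(k^{-1/p'}+k^{-1/2}\big).
\]
Moreover $|\phi|\le Ck^{-1/2}$, and $\nabla\phi=0$ a.e.\ on $\{|u|\ge k\}$ because $\phi$ vanishes there. Therefore
\[
|\langle\ell,\zeta\rangle|\le C\big(k^{-1/p'}+k^{-1/2}\big),\qquad|\langle\mu,\phi\rangle|\le Ck^{-1/2},
\]
\[
\Big|\int_QA\cdot\nabla\phi\Big|\le Ck^{1/p'}k^{-1/2}\big(k^{-1/p'}+k^{-1/2}\big)=C\big(k^{-1/2}+k^{-1/p}\big).
\]
As $\frac12$ lies between $\frac1p$ and $\frac1{p'}$, the right-hand side of \eqref{key} is at most $C\max\{k^{-1/p},k^{-1/p'}\}$. Lemma~\ref{lem-dual} provides $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cap}]
Let $z$ be given by Proposition~\ref{prop-cap} with $A=a(\nabla u)$, and let $\eps>0$. Quasicontinuity means that the restriction of $u$ to $Q\setminus U$ is continuous for some open set $U$ with $\capp(U)<\eps$. Choose $y\ge\chi_U$ with $\|y\|_W<\eps$. The set $\{|u|>k\}\cup U$ is open and $z+y$ dominates its characteristic function. Thus $\capp(\{|u|>k\})\le\|z\|_W+\eps$.
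\end{proof}

\begin{remark}
If a term $|u|^{p-1}$ is added to the bound for $|A|$, then \eqref{energy2} still holds by Poincar\'e's inequality, with $C$ depending also on $\Omega$. So the same proof gives the estimate for nonmonotone operators, \cite[Theorem~6.1]{PPP}.
\end{remark}

\section{Two properties of diffuse measures}\label{sec-diff}

Let $\rho_n$ be even, nonnegative mollifiers in $\RR^{N+1}$, supported in $B_{1/n}(0)$. Functions and measures are extended by zero outside $Q$. If $\theta\in C_c^\infty(Q)$ and $1/n<\operatorname{dist}(\supp\theta,\partial Q)$, then
\begin{equation}\label{smooth}
\|\theta\,(\rho_n*z)\|_W\le C_\theta\|z\|_W\qquad\forall z\in W.
\end{equation}
Indeed, the maps $v\mapsto\theta\,(\rho_n*v)$ and $v\mapsto\rho_n*(\theta v)$ are bounded on $X$ uniformly in $n$, and for $v\in X$,
\[
\int_Q\big(\theta\,(\rho_n*z)\big)_t\,v=\int_Q\theta_t\,(\rho_n*z)\,v+\langle z_t,\rho_n*(\theta v)\rangle .
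\]
Both terms are at most $C_\theta\|z\|_W\|v\|_X$, the first one because of the embedding in (a).

The next lemma is the part we need of the fact that $(\rho_n*\mu)$ is equidiffuse \cite[Section~3]{PPP}.

\begin{lemma}\label{lem-equi}
Let $\mu\in\cM_0(Q)$ and $n_j\to\infty$. Let $E_j\subset Q$ be measurable sets such that $\chi_{E_j}\le z_j$ a.e., where $z_j\to0$ in $W$. Then $\int_{E_j}|\rho_{n_j}*\mu|\to0$.
\end{lemma}

\begin{proof}
Arguing on subsequences, we may assume that $\sum_j\|z_j\|_W<\infty$. By Fubini's theorem,
\[
\int_{E_j}|\rho_{n_j}*\mu|\le\int_Q\rho_{n_j}*\chi_{E_j}\,d|\mu|\le\int_Q\min\{1,\rho_{n_j}*z_j\}\,d|\mu|,
\]
so it suffices to show that $\rho_{n_j}*z_j\to0$ $|\mu|$-a.e. Fix a nonnegative $\theta\in C_c^\infty(Q)$. For $j_0$ large, the function $y=\sum_{j\ge j_0}\theta\,(\rho_{n_j}*z_j)$ belongs to $W$ by \eqref{smooth}. It is lower semicontinuous, so for every $m>0$ the set $\{y>m\}$ is open and has capacity at most $\|y\|_W/m$. Hence $\{y=\infty\}$ has zero capacity, and the series converges $|\mu|$-a.e. Since $\theta$ is arbitrary, the claim follows.
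\end{proof}

The second property is needed only in Theorem~\ref{thm-app}. It is a case of \cite[Proposition~3.1]{PPP}, and we keep the argument given there, using \eqref{smooth} to produce the test functions.

\begin{lemma}\label{lem-diffuse}
Let $\nu\in\cM(Q)$ satisfy $\nu=w_t-\dive A$ in $\cD'(Q)$, where $w\in X\cap L^\infty(Q)$ and $A\in L^{p'}(Q)^N$. Then $\nu$ is diffuse.
\end{lemma}

\begin{proof}
By inner regularity we need only consider a compact set $K$ of zero capacity. Take open sets $U_j\supset K$ and $z_j\ge\chi_{U_j}$ with $z_j\to0$ in $W$. Let $\theta\in C_c^\infty(Q)$ equal $1$ on $K$. For $n_j$ large, $y_j=\theta\,(\rho_{n_j}*z_j)$ is at least $1$ on $K$, and $y_j\to0$ in $W$ by \eqref{smooth}. The function $1-\eta(y_j)$ takes values in $[0,1]$, equals $1$ on $K$ and is supported in $\supp\theta$. Since $\eta'(y_j)w$ is bounded in $X$,
\[
\int_Q\big(1-\eta(y_j)\big)\,d\nu=\langle(y_j)_t,\eta'(y_j)w\rangle-\int_Q\eta'(y_j)\,A\cdot\nabla y_j\longrightarrow0.
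\]
Thus $|\nu(K)|\le|\nu|(\supp\theta\setminus K)$, which is arbitrarily small for a suitable $\theta$.
\end{proof}

\section{Renormalized solutions}\label{sec-ren}

From now on, problem \eqref{model} is understood with $\dive a(\nabla u)$ in place of $\Delta_pu$, with $\mu\in\cM_0(Q)$ and $u_0\in L^1(\Omega)$. We use the definition of \cite[Sections~4 and~5]{PPP}.

\begin{definition}\label{def-ren}
A \emph{renormalized solution} of \eqref{model} is a function $u\in L^1(Q)$ with $h(u)\in L^1(Q)$ and the following properties. For each $k>0$, $T_k(u)\in\psob$ and there is $\lambda_k\in\cM(Q)$ such that
\begin{equation}\label{ren}
\int_Q\big({-T_k(u)}\varphi_t+a(\nabla T_k(u))\cdot\nabla\varphi+h(u)\varphi\big)=\int_Q\varphi\,d(\mu+\lambda_k)+\int_\Omega T_k(u_0)\varphi(0)
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\Omega)$. Moreover, $\|\lambda_k\|\to0$ as $k\to\infty$.
\end{definition}

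As in \cite{B6}, $\nabla u$ denotes the field that equals $\nabla T_k(u)$ on $\{|u|<k\}$ for every $k$. We call $u$ a \emph{distributional solution} if $|\nabla u|^{p-1}\in L^1(Q)$ and \eqref{ren} holds with $T_k$ replaced by the identity and $\lambda_k$ by $0$.

Everything in this section follows from one inequality, in which the measure is arbitrary.

\begin{lemma}\label{lem-energy}
Let $w\in\psob\cap L^\infty(Q)$, $A\in L^{p'}(Q)^N$ and $f\in L^1(Q)$. Let $\lambda$ be a finite measure on $[0,T)\times\Omega$ such that
\[
\int_Q(-w\varphi_t+A\cdot\nabla\varphi+f\varphi)=\int\varphi\,d\lambda\qquad\forall\varphi\in C_c^\infty([0,T)\times\Omega).
\]
Then, for a.e.\ $\tau\in(0,T)$ and every $m>0$,
\[
\int_\Omega\Theta_m(w(\tau))+\int_0^\tau\!\!\int_\Omega\big(A\cdot\nabla T_m(w)+fT_m(w)\big)\le m\|\lambda\|.
\]
\end{lemma}

\begin{proof}
Let $\kappa_\eps\in C_c^\infty(0,\eps)$ be nonnegative with integral $1$. Set $w^\eps(t)=\int_0^t\kappa_\eps(t-s)w(s)\,ds$, and define $A^\eps$ and $f^\eps$ in the same way. For $t\in(0,T)$ and $v\in C_c^\infty(\Omega)$, the test function $\varphi(s,x)=\kappa_\eps(t-s)v(x)$ gives, at time $t$,
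\[
\int_\Omega\big(w^\eps_tv+A^\eps\cdot\nabla v+f^\eps v\big)\le\|v\|_\infty\int\kappa_\eps(t-s)\,d|\lambda|(s,x).
\]
By (b) we may take $v=T_m(w^\eps(t))$. Integrating over $(0,\tau)$ and using $w^\eps(0)=0$, we get the desired inequality for $w^\eps$, $A^\eps$, $f^\eps$. Along a sequence $\eps\to0$, these functions converge a.e.\ and in $\psob$, $L^{p'}(Q)^N$ and $L^1(Q)$ respectively. In particular $\nabla T_m(w^\eps)\rightharpoonup\nabla T_m(w)$ in $L^p$, and we can pass to the limit.
\end{proof}

\begin{proposition}\label{prop-uniq}
If $h$ is nondecreasing, then \eqref{model} has at most one renormalized solution.
\end{proposition}

\begin{proof}
Subtract the identities \eqref{ren} for two solutions $u$ and $\tilde u$, so that $\mu$ and $u_0$ cancel. Apply Lemma~\ref{lem-energy} with $m=1$ and
\[
w=T_k(u)-T_k(\tilde u),\qquad A=a(\nabla T_k(u))-a(\nabla T_k(\tilde u)),\qquad f=h(u)-h(\tilde u).
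\]
Here $\lambda=\lambda_k-\tilde\lambda_k$, and $A\cdot\nabla T_1(w)\ge0$ by \eqref{struct}. Letting $k\to\infty$ through the integers, we find for a.e.\ $\tau$
\[
\int_\Omega\Theta_1\big(u(\tau)-\tilde u(\tau)\big)+\int_0^\tau\!\!\int_\Omega\big(h(u)-h(\tilde u)\big)T_1(u-\tilde u)\le0.
\]
Both integrands are nonnegative, so $u=\tilde u$.
\end{proof}

\begin{proposition}\label{prop-dist}
Every renormalized solution is a distributional solution.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-energy} to \eqref{ren}, with $\lambda=\mu+\lambda_k+\delta_0\otimes T_k(u_0)$, and let $k\to\infty$. This shows that $u$ satisfies \eqref{energy} for a.e.\ $\tau$, with $M=\|\mu\|+\|h(u)\|_{L^1}+\|u_0\|_{L^1}$. In particular $u\in L^\infty(0,T;L^1(\Omega))$. As in \cite{BG1}, the Gagliardo--Nirenberg inequality yields
\[
m^{p+\frac pN}\big|\{|u|\ge m\}\big|\le\int_Q|T_m(u)|^{p+\frac pN}\le C\|u\|_{L^\infty(0,T;L^1(\Omega))}^{p/N}\int_Q|\nabla T_m(u)|^p\le Cm .
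\]
By H\"older's inequality,
\[
\int_{\{m\le|u|<2m\}}|\nabla u|^{p-1}\le(Cm)^{1/p'}\big(Cm^{1-p-\frac pN}\big)^{1/p}=Cm^{-1/N}.
\]
Summing over $m=1,2,4,\dots$ gives $|\nabla u|^{p-1}\in L^1(Q)$. Hence $a(\nabla T_k(u))=a(\nabla u)\chi_{\{|u|<k\}}$ tends to $a(\nabla u)$ in $L^1$, and we let $k\to\infty$ in \eqref{ren}.
\end{proof}

\section{Equations with absorption: proofs of Theorems~\ref{thm-main} and~\ref{thm-app}}\label{sec-abs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Propositions~\ref{prop-uniq} and~\ref{prop-dist}, only existence remains. We may assume $L>0$.

\medskip\noindent
\emph{Step 1.} Approximate solutions.
\smallskip

Let $\mu_n=\rho_n*\mu$ and $h_n=T_n\circ h$. There is $u_n\in W$ such that
\begin{equation}\label{approx}
(u_n)_t-\dive A_n=f_n,\qquad u_n(0)=T_n(u_0),
\end{equation}
where $A_n=a(\nabla u_n)$ and $f_n=\mu_n-h_n(u_n)$. Indeed, send $v\in L^1(Q)$ to the solution given by (d) for the right-hand side $\mu_n-h_n(v)$. The range of this map is bounded in $W$, hence relatively compact in $L^1(Q)$ by (c). The map is continuous because, by monotonicity of $a$, the solution depends continuously in $L^2(Q)$ on its right-hand side. Schauder's theorem gives a fixed point.

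We record two consequences of \eqref{chain}. Let $\psi$ be nondecreasing, Lipschitz and piecewise $C^1$, with $|\psi|\le1$ and $\psi=0$ on $[-k,k]$ for some $k\ge0$. Testing \eqref{approx} with $\psi(u_n)$ gives
\begin{equation}\label{psi}
0\le\int_Q\psi'(u_n)\,A_n\cdot\nabla u_n\le\int_Qf_n\,\psi(u_n)+\int_{\{|u_0|>k\}}|u_0|.
\end{equation}
Next let $S$ be bounded, with $S(0)=0$ and with $S'$ bounded, Lipschitz and piecewise $C^1$. Testing with $S'(u_n)\varphi$, $\varphi\in C_c^\infty(Q)$, gives
\begin{equation}\label{S}
S(u_n)_t-\dive\big(S'(u_n)A_n\big)=S'(u_n)f_n-S''(u_n)\,A_n\cdot\nabla u_n\quad\text{in }\cD'(Q).
\end{equation}

\medskip\noindent
\emph{Step 2.} Estimate on the sets $\{|u_n|>k\}$.
\smallskip

Let $\psi_{k,\delta}=(T_{k+\delta}-T_k)/\delta$. Use this function in \eqref{psi} and let $\delta\to0$. By \eqref{sign} we get the usual absorption estimate
\begin{equation}\label{abs}
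\int_{\{|u_n|>k\}}|h_n(u_n)|\le\int_{\{|u_n|>k\}}|\mu_n|+\int_{\{|u_0|>k\}}|u_0|\qquad\forall k\ge L.
\end{equation}
The case $k=L$ shows that $\|f_n\|_{L^1}+\|u_0\|_{L^1}\le M$ for some $M$ independent of $n$. So \eqref{energy} and Proposition~\ref{prop-cap} hold for $u_n$ with uniform constants. We claim that
\begin{equation}\label{omega}
\omega(k):=\limsup_{n\to\infty}\int_{\{|u_n|>k\}}\big(|\mu_n|+|h_n(u_n)|\big)+\int_{\{|u_0|>k\}}|u_0|
\end{equation}
tends to $0$ as $k\to\infty$. If not, by \eqref{abs} there would be $k_j,n_j\to\infty$ and $c>0$ such that $\int_{E_j}|\mu_{n_j}|\ge c$, where $E_j=\{|u_{n_j}|>k_j\}$. Proposition~\ref{prop-cap} gives $z_j\ge\chi_{E_j}$ with $z_j\to0$ in $W$, and this contradicts Lemma~\ref{lem-equi}.

\medskip\noindent
\emph{Step 3.} Convergence of $u_n$, $h_n(u_n)$ and $\nabla u_n$.
\smallskip

Take $S=\tanh$, for which $0<S'\le1$ and $|S''|\le2S'$. By \eqref{psi} with $\psi=S$, we have $\int_QS'(u_n)A_n\cdot\nabla u_n\le M$. Thus $S(u_n)$ is bounded in $\psob$ and, by \eqref{S}, $S(u_n)_t$ is bounded in $X'+L^1(Q)$. By (c), a subsequence of $(u_n)$ converges a.e.\ to a function $u$ with values in $[-\infty,\infty]$. Estimate \eqref{energy} and Fatou's lemma give $u\in L^1(Q)$, and $T_k(u_n)\rightharpoonup T_k(u)$ in $\psob$ for every $k$.

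Fatou's lemma also gives $h(u)\in L^1(Q)$. For all but countably many $k$ the set $\{|u|=k\}$ is negligible. For such $k$, $h_n(u_n)\chi_{\{|u_n|\le k\}}$ tends to $h(u)\chi_{\{|u|\le k\}}$ a.e.\ and boundedly, so
\[
\limsup_{n\to\infty}\|h_n(u_n)-h(u)\|_{L^1(Q)}\le\omega(k)+\int_{\{|u|>k\}}|h(u)|.
\]
Letting $k\to\infty$, we see that $h_n(u_n)\to h(u)$ in $L^1(Q)$.

For the gradients we follow the elliptic argument of \cite{BG2,B6}. Set $D_{n,m}=(A_n-A_m)\cdot\nabla(u_n-u_m)\ge0$. Testing the difference of the equations with $T_\delta(u_n-u_m)$ gives
\[
\int_{\{|u_n-u_m|<\delta\}}D_{n,m}\le2M\delta\qquad\forall\delta>0.
\]
Since $(u_n)$ converges in measure, $D_{n,m}\to0$ in measure as $n,m\to\infty$. For $0<\eps<R$, the function
\[
\gamma(t,x)=\min\big\{(a(\xi)-a(\xi'))\cdot(\xi-\xi'):|\xi|,|\xi'|\le R,\ |\xi-\xi'|\ge\eps\big\}
\]
is measurable and a.e.\ positive, and
\[
\{|\nabla u_n-\nabla u_m|\ge\eps\}\subset\{|\nabla u_n|>R\}\cup\{|\nabla u_m|>R\}\cup\{D_{n,m}\ge\gamma\}.
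\]
The measure of the last set tends to $0$. By \eqref{energy}, the other two have measure at most $C/k+Ck/R^p$ for every $k\ge1$, hence uniformly small measure for large $R$. So $(\nabla u_n)$ is Cauchy in measure, and a subsequence converges a.e.

The limit is $\nabla u$, as one sees from the weak convergence of $\nabla T_k(u_n)=\chi_{\{|u_n|<k\}}\nabla u_n$ at levels $k$ for which $\{|u|=k\}$ is negligible. Since $\nabla u=0$ a.e.\ on every set $\{|u|=k\}$, we have $\nabla T_k(u_n)\to\nabla T_k(u)$ a.e.\ for all $k>0$. Consequently
\begin{equation}\label{flux}
a(\nabla T_k(u_n))\rightharpoonup a(\nabla T_k(u))\quad\text{in }L^{p'}(Q)^N.
\end{equation}

\medskip\noindent
\emph{Step 4.} The equation for $T_k(u)$.
\smallskip

Use \eqref{S} with $S'=1-|\psi_{k,\delta}|$, so that $|S''|=\psi_{k,\delta}'$. By \eqref{psi},
\[
\big\|S(u_n)_t-\dive\big(S'(u_n)A_n\big)-f_n\big\|_{L^1(Q)}\le2\int_{\{|u_n|>k\}}|f_n|+\int_{\{|u_0|>k\}}|u_0|.
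\]
As $\delta\to0$, $S(u_n)\to T_k(u_n)$ and $S'(u_n)A_n\to a(\nabla T_k(u_n))$ in $L^1$. We then let $n\to\infty$, using \eqref{flux} and the convergence $f_n\to\mu-h(u)$ in $\cD'(Q)$. It follows that the distribution
\[
\lambda_k:=T_k(u)_t-\dive a(\nabla T_k(u))+h(u)-\mu
\]
satisfies $|\lambda_k(\varphi)|\le2\omega(k)\|\varphi\|_\infty$ for all $\varphi\in C_c^\infty(Q)$. Hence $\lambda_k\in\cM(Q)$, $\|\lambda_k\|\le2\omega(k)\to0$, and \eqref{ren} holds for $\varphi\in C_c^\infty(Q)$.

\medskip\noindent
\emph{Step 5.} The initial condition.
\smallskip

Let $v\in C_c^\infty(\Omega)$ and test \eqref{approx} with $T_1(u_n-v)$ on $(0,\tau)$. By \eqref{struct} and Young's inequality, $A_n\cdot\nabla(u_n-v)\ge-C(b^{p'}+|\nabla v|^p)$. Letting $n\to\infty$ we obtain, for $\tau$ outside a null set independent of $v$,
\[
\int_\Omega\Theta_1(u(\tau)-v)\le\|u_0-v\|_{L^1}+|\mu|\big((0,\tau]\times\Omega\big)+C\int_0^\tau\!\!\int_\Omega\big(|h(u)|+b^{p'}+|\nabla v|^p\big).
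\]
The last two terms vanish as $\tau\to0$. Since $\Theta_1$ is $1$-Lipschitz and $v$ can be taken arbitrarily close to $u_0$ in $L^1(\Omega)$, we get $\int_\Omega\Theta_1(u(\tau)-u_0)\to0$. Hence $T_k(u(\tau))\to T_k(u_0)$ in $L^1(\Omega)$ as $\tau\to0$ outside that null set.

Given $\varphi\in C_c^\infty([0,T)\times\Omega)$, apply Step~4 to $(1-\eta(t/\eps))\varphi$ and let $\eps\to0$. Since
\[
\int_Q\frac1\eps\,\eta'\Big(\frac t\eps\Big)T_k(u)\varphi\longrightarrow-\int_\Omega T_k(u_0)\varphi(0),
\]
we obtain \eqref{ren}. Thus $u$ is a renormalized solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-app}]
Let $u$ be the solution just constructed for the $p$-Laplacian, with $h=0$ and $u_0=0$. Choose $k$ such that $\|\lambda_k\|\le\eps$ and let $w=T_k(u)$. Then $\nu=w_t-\Delta_pw=\mu+\lambda_k$ is a finite measure with $\|\mu-\nu\|\le\eps$, and it is diffuse by Lemma~\ref{lem-diffuse}.
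\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{BaPi} P. Baras and M. Pierre, \emph{Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures}, Applicable Anal. \textbf{18} (1984), 111--149.

\bibitem{B6} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J.~L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 241--273.

\bibitem{BDGO} L. Boccardo, A. Dall'Aglio, T. Gallou\"et and L. Orsina, \emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal. \textbf{147} (1997), 237--258.

\bibitem{BG1} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

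\bibitem{BG2} L. Boccardo and T. Gallou\"et, \emph{Nonlinear elliptic equations with right hand side measures}, Comm. Partial Differential Equations \textbf{17} (1992), 641--655.

\bibitem{DPP} J. Droniou, A. Porretta and A. Prignet, \emph{Parabolic capacity and soft measures for nonlinear equations}, Potential Anal. \textbf{19} (2003), 99--161.

\bibitem{KR} T. Klimsiak and A. Rozkosz, \emph{On the structure of diffuse measures for parabolic capacities}, arXiv:1808.06422.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Pe} F. Petitta, \emph{Renormalized solutions of nonlinear parabolic equations with general measure data}, Ann. Mat. Pura Appl. \textbf{187} (2008), 563--604; arXiv:1409.5575.

\bibitem{PPP0} F. Petitta, A.~C. Ponce and A. Porretta, \emph{Approximation of diffuse measures for parabolic capacities}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 161--166.

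\bibitem{PPP} F. Petitta, A.~C. Ponce and A. Porretta, \emph{Diffuse measures and nonlinear parabolic equations}, J. Evol. Equ. \textbf{11} (2011), 861--905; arXiv:2508.06384.

\bibitem{PP} F. Petitta and A. Porretta, \emph{On the notion of renormalized solution to nonlinear parabolic equations with general measure data}, arXiv:1506.03671.

\bibitem{Pierre} M. Pierre, \emph{Parabolic capacity and Sobolev spaces}, SIAM J. Math. Anal. \textbf{14} (1983), 522--533.

\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\bibitem{Z} E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/A}, Springer, New York, 1990.

\end{thebibliography}

\end{document}
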